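\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Bounding 1324-avoiding permutations]{Bounding 1324-avoiding
permutations by row and column sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of B\'ona's theorem that fewer than $(7+4\sqrt{3})^n$
permutations of length $n$ avoid the pattern 1324.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and Known Bounds}
Pattern avoiding permutations are easy to define and often hard to count. Let
$p=p_1p_2\cdots p_n$ and $q$ be permutations. A subsequence of $p$ whose
entries are in the same relative order as those of $q$ is called a
{\em $q$-pattern}, and $p$ {\em avoids} $q$ if it has no such subsequence. For
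example, 1426 is a 1324-pattern in 142536. We write $S_n(q)$ for the number of
permutations of length $n$ that avoid $q$.

The exponential growth rate of $S_n(1324)$ is still unknown. Claesson,
Jel\'{\i}nek and Steingr\'{\i}msson \cite{claesson} bounded it by 16, using a
greedy coloring of the entries. B\'ona \cite{upper} then proved that
$S_n(1324)<(7+4\sqrt{3})^n$, where $7+4\sqrt{3}\approx 13.93$. His proof refines
their coloring into two words over four letters, shows that both words avoid a
certain factor and together determine the permutation, and counts such words
by solving a recurrence. Longer arguments have since lowered the bound on the
growth rate. B\'ona \cite{record} reached 13.74 by finding further restrictions
on the words. Bevan, Brignall, Elvey Price and Pantone \cite{bevan} reached
13.5 through the exact enumeration of two-cell gridded permutations, and
Brignall \cite{brignall} reached 13.17 by combining the two methods with
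computer assistance.

In this paper, we give a simpler proof of the inequality
$S_n(1324)<(7+4\sqrt{3})^n$. We describe a 1324-avoiding permutation by a
123-avoiding permutation and a list of row and column sums. We need no
restrictions on these lists, so a geometric series takes the place of the
words, the forbidden factor and the recurrence. The greedy coloring is
replaced by an explicit cut whose definition does not mention patterns. No
result on 1324-avoiding permutations is assumed.

Several ingredients have earlier sources. Grouping permutations by their
left-to-right minima and right-to-left maxima goes back to B\'ona
\cite{tenacious}. The grid of Section \ref{grid}, with the encoding in Lemma
\ref{cells}, is essentially the boundary encoding of Bean, Tannock and
Ulfarsson \cite{bean}. The idea of using two colors comes from \cite{claesson},
and our cut is a variant of the staircase of \cite{bevan}. The proof of Lemma
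\ref{sums} is a matrix form of the classical reconstruction of a 132-avoiding
permutation from its left-to-right minima \cite{simion}. Finally, our lists
carry much the same information as the words of \cite{upper}, and the
obstruction in Lemma \ref{cells} is the one behind the forbidden factor used
there. This is why we arrive at the same constant.

\subsection{Preliminaries}
We picture the entry $p_i$ as the point $(i,p_i)$. An entry is a
{\em left-to-right minimum} if no entry lies southwest of it, and a
{\em right-to-left maximum} if no entry lies northeast of it. Call entries of
these two kinds {\em outer}, and all others {\em inner}. Every inner entry has
an outer entry southwest of it, namely the smallest entry on its left, and an
outer entry northeast of it, namely the largest entry on its right.

We quote just one classical result; see, for instance, \cite{simion}.

\begin{theorem} \label{catalan}
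The number $S_k(123)$ is the Catalan number $C_k=\binom{2k}{k}/(k+1)$.
\end{theorem}

Letting $z$ increase to $1/4$ in the familiar identity
$\sum_{k\geq 0}C_kz^k=(1-\sqrt{1-4z})/(2z)$, we get
$\sum_{k\geq 1}C_k4^{-k}=1$.

\section{Drawing a grid} \label{grid}

Let $p$ be a 1324-avoiding permutation with $k$ outer entries. The
{\em skeleton} of $p$ is the permutation of length $k$ given by the relative
order of these entries. It avoids 123, since the middle entry of a 123-pattern
is inner.

Draw a vertical and a horizontal line through each outer entry. The first,
last, smallest and largest entries of $p$ are outer, so the inner entries lie
in the cells of a grid with $k-1$ {\em columns} and $k-1$ {\em rows}. We
identify the grids of permutations that have the same skeleton.

\begin{lemma} \label{cells}
A 1324-avoiding permutation is determined by its skeleton and the number of
inner entries in each cell.
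\end{lemma}

\begin{proof}
Suppose that an inner entry $y$ precedes a smaller inner entry $x$. If they
share a column, take outer entries $a$ southwest of $x$ and $d$ northeast of
$y$. If they share a row, take outer entries $a$ southwest of $y$ and $d$
northeast of $x$. No outer entry lies between $y$ and $x$ in position in the
first case, or in value in the second. So in both cases $ayxd$ is a
1324-pattern, which is impossible.

Hence the inner entries of each column, and of each row, are increasing. This
fixes their order by position within a column and by value within a row. All
other comparisons can be read off the grid.
\end{proof}

\section{Counting by rows and columns}

Cut the 1324-avoiding permutation $p$ into {\em blocks} of consecutive entries,
from left to right, by the following rule. A block that starts at $p_i$ has
{\em level} $m=\min(p_1,\ldots,p_i)$, and it ends with the rightmost entry of
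$p$ that is at least $m$. As $p_i\geq m$, the block is not empty. Color an inner
entry {\em blue} if it is larger than the level of its block, and {\em red}
otherwise.

The {\em list} of $p$ gives the number of red entries and the number of blue
entries in each column and in each row. So it consists of $4(k-1)$ nonnegative
integers.

\begin{example}
Let $p=783495126$. The outer entries are $7,3,9,1,6$, so the skeleton is 42513.
The blocks are 78349, of level 7, and 5126, of level 3. The entries 4 and 2 are
red, while 8 and 5 are blue. From left to right, the columns have red counts
$0,1,0,1$ and blue counts $1,0,1,0$. From bottom to top, the rows have red
counts $1,1,0,0$ and blue counts $0,1,0,1$.
\end{example}

\begin{lemma} \label{colors}
There is no 132-pattern $ayx$ in $p$ with $y$ and $x$ red, and no 213-pattern
$yxd$ in $p$ with $y$ and $x$ blue.
\end{lemma}

\begin{proof}
Given either pattern, let $m$ be the level and $e$ the last entry of the block
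of $y$.

In the first case, every later block has level at most $a$, and $a<x$. As $x$
is red, it lies in the block of $y$. Since $x<y\leq m\leq e$, the subsequence
$ayxe$ is a 1324-pattern.

In the second case, $d>y>m$, so $d$ lies in the block of $y$, and hence so does
$x$. As $x$ is blue, $m<x$. Since $m$ precedes $y$, the subsequence $myxd$ is a
1324-pattern.
\end{proof}

\begin{lemma} \label{sums}
A 1324-avoiding permutation is determined by its skeleton and its list.
\end{lemma}

\begin{proof}
Let $p$ and $p'$ have the same skeleton and the same list. Suppose that their
numbers of red entries differ in some cell. Take the leftmost column containing
such a cell, and let $Q$ be the lowest such cell in it. We may assume that $p$
has more red entries in $Q$ than $p'$ does. The column and row totals agree, so
$p'$ makes up the difference with a red entry $y$ above $Q$ in the same column,
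and a red entry $x$ to the right of $Q$ in the same row. As $Q$ contains an
inner entry of $p$, the common skeleton has an entry $a$ southwest of $Q$. Then
$ayx$ is a 132-pattern in $p'$, contradicting Lemma \ref{colors}.

For blue entries, turn this argument by 180 degrees. It yields blue entries $y$
to the left of $Q$ and $x$ below $Q$, and an outer entry $d$ northeast of $Q$,
so that $yxd$ contradicts Lemma \ref{colors}. Therefore $p$ and $p'$ have the
same number of inner entries in every cell, and $p=p'$ by Lemma \ref{cells}.
\end{proof}

\begin{theorem} \label{main}
We have
\[\sum_{n\geq 1}\frac{S_n(1324)}{(7+4\sqrt{3})^n}\leq \frac{4}{7+4\sqrt{3}}<1.\]
In particular, $S_n(1324)<(7+4\sqrt{3})^n$ for every $n\geq 1$.
\end{theorem}

\begin{proof}
Let $t=2-\sqrt{3}$, so that $(1-t)^2=2t$ and $t^{-2}=7+4\sqrt{3}$. If $p$ has
length $n$ and its skeleton has length $k$, then the $4(k-1)$ numbers in its
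list add up to $2(n-k)$, because each inner entry is counted in one column and
in one row. By Lemma \ref{sums} and Theorem \ref{catalan},
\[\sum_{n\geq 1}S_n(1324)\,t^{2n}
\leq \sum_{k\geq 1}C_k\,t^{2k}\,(1+t+t^2+\cdots)^{4(k-1)}
=\sum_{k\geq 1}\frac{C_k\,t^{2k}}{(2t)^{2(k-1)}}.\]
The last sum equals $4t^2\sum_{k\geq 1}C_k4^{-k}=4t^2$.
\end{proof}

\begin{remark}
In \cite{upper}, the bound is also given in the form $S_n(1324)<h_{n-1}^2$,
where $\sum_{n\geq 0} h_nz^n=1/(1-4z+z^2)$. At $n=1$ both sides equal 1, and for
$n\geq 2$ this form follows from Lemma \ref{sums} as well. Indeed, let $r_{n,k}$
be the number of ways to write $n-k$ as an ordered sum of $2(k-1)$ nonnegative
integers. Counting the column and row halves of the list separately, and using
$C_k\leq 4^{k-1}$, we get $S_n(1324)\leq(\sum_k 2^{k-1}r_{n,k})^2$. The sum in
parentheses is the coefficient of $z^n$ in
\[\sum_{k\geq 1}\frac{2^{k-1}z^k}{(1-z)^{2(k-1)}}=z+\frac{2z^2}{1-4z+z^2},\]
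which is $2h_{n-2}$. This is less than $h_{n-1}$, since $h_{n-1}\geq 3h_{n-2}$.
\end{remark}

\end{document}
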